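# A block-determinant proof of the algebraic Artin formalism for triple products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Büyükboduk and Sakamoto factored the algebraic $\mathbf g$-dominant $p$-adic $L$-function of $\mathbf f\otimes\mathbf g\otimes\mathbf g^c$ as a degree-six algebraic $p$-adic $L$-function times the logarithm of a Beilinson–Kato class. We show that their formula is the expansion of one block determinant along its last two rows. The argument needs no distinction between vanishing and non-vanishing leading terms. It gives a formula for either root number and, over a regular coefficient ring, needs no hypothesis on Tamagawa factors.

## 1. Introduction

For Hida families $\mathbf f$ and $\mathbf g$, the representation $T_2^\dagger=T_{\mathbf f}^\dagger\,\widehat\otimes\,\mathrm{ad}(T_{\mathbf g})$ is the direct sum of $M_2^\dagger=T_{\mathbf f}^\dagger\,\widehat\otimes\,\mathrm{ad}^0(T_{\mathbf g})$ and a copy of $T_{\mathbf f}^\dagger$. The $\mathbf g$-dominant local condition at $p$ does not respect this decomposition. Nevertheless, when $\mathbf f$ has root number $-1$, Büyükboduk and Sakamoto prove the following identity of modules of leading terms [BS, Theorem 2.2]:

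$$\delta(T_2^\dagger,\Delta_{\mathbf g})=\mathrm{Exp}^*\big(\delta(M_2^\dagger,\mathrm{tr}^*\Delta_{\mathbf g})\big)\cdot\mathrm{Log}_{\omega_{\mathbf f}}(\mathrm{BK}_{\mathbf f}^\dagger).\tag{1}$$

**Previous work.** The only proof of (1) known to us is that of [BS], of which [BCS, §6] is an earlier version. Besides the Iwasawa main conjecture for $\mathbf f$, it uses three things:

- a case analysis of Tamagawa factors in families (§4.3);
- a theory of leading terms based on exterior biduals and Artinian Gorenstein quotients (§5);
- a study of the ranks of several Selmer modules and of a connecting homomorphism, followed by a chain of identities of characteristic ideals, with a separate argument when the left side vanishes (§6).

Analogues are proved over real quadratic fields in [DP] and for $\mathrm{GSp}_4\times\mathrm{GL}_2\times\mathrm{GL}_2$ in [BRS]. The proof of the closest analogue in [BRS] follows [BS]. Its authors also mention a second proof of that analogue, which we have not compared with ours.

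**What is new.** We replace all three ingredients by two observations about matrices.

1. The local condition on $T_2^\dagger$ is a graph. So its Selmer matrix is the block sum of the Selmer matrices of $M_2^\dagger$ and $T_{\mathbf f}^\dagger$, with two extra rows. Expanding along these rows gives the factorisation.
2. The main conjecture says that the two-variable Beilinson–Kato class is a vector of cofactors. This statement specialises directly to the central critical line, even if the class vanishes there.

We use standard Galois cohomology and, as [BS] do, the reciprocity law and main conjecture for $\mathbf f$ alone, stated in §3.4. No result of [BS] is used.

Leading terms given by maximal minors go back to Burns and Sano [BuS]. The map $q$ below appears in [BS, §4.1]. Step 3 is a matrix version of Kato's comparison of the two forms of the main conjecture [Ka, §17.13].

## 2. Linear algebra

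Let $S$ be a Noetherian local ring. A *presentation of excess $r$* of a complex $C$ is an isomorphism in the derived category
$$C\simeq[S^{n+r}\xrightarrow{\ \varphi\ }S^n]\qquad\text{(degrees 1 and 2).}$$

If $r=0$, put $\delta(C)=S\det\varphi$. If $r=1$, define the *cofactor vector* $x_\varphi\in S^{n+1}$ by
$$\lambda(x_\varphi)=\det\begin{pmatrix}\varphi\\ \lambda\end{pmatrix}\quad\text{for every row }\lambda.\tag{2}$$
Taking $\lambda$ to be a row of $\varphi$ shows that $x_\varphi\in\ker\varphi=H^1(C)$. Put $\delta(C)=Sx_\varphi$. These are the modules of leading terms of [BS, §5.2].

They do not depend on the presentation. Indeed, a change of bases multiplies the generator by a unit. After such a change, $\varphi$ is the block sum of an identity matrix, which can be discarded, and a matrix with entries in the maximal ideal. A quasi-isomorphism between two complexes of the latter kind is an isomorphism, by Nakayama's lemma.

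We need three facts.

**Bordering.** *Let $C'\to C\to S^d[-1]\to$ be an exact triangle, and let $\varphi$ present $C$. Then $C'$ is presented by $\binom{\varphi}{\lambda}$, where $\lambda$ has $d$ rows and restricts on $\ker\varphi$ to the induced map $H^1(C)\to S^d$.*

This holds because a morphism out of a bounded complex of free modules is represented by a chain map. Here a chain map is a matrix $\lambda$ in degree 1, and $C'$ is its shifted cone.

**Laplace expansion.** *If $\varphi$ and $\psi$ have excess 1 and $u_i,v_i$ are rows, then*
$$\det\begin{pmatrix}\varphi&0\\0&\psi\\u_1&v_1\\u_2&v_2\end{pmatrix}=\pm\big(u_1(x_\varphi)\,v_2(x_\psi)-u_2(x_\varphi)\,v_1(x_\psi)\big).\tag{3}$$

To see this, write each of the last two rows as $(u_i,0)+(0,v_i)$. The two terms in which both rows lie in the same block vanish, since that block then has more rows than columns. The other two terms are block diagonal after reordering rows, and (2) evaluates them.

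**Smith normal form.** *If $S$ is a discrete valuation ring, then*
$$\delta(C)=\operatorname{char}H^2(C)\quad(r=0),\qquad \delta(C)=\operatorname{char}H^2(C)\cdot H^1(C)^{**}\quad(r=1).\tag{4}$$

Here $*$ is the linear dual, and a non-torsion module has characteristic ideal $0$. For the proof, take $\varphi$ diagonal with entries $d_1,\dots,d_n$. The generator is $d_1\cdots d_n$ if $r=0$, and $d_1\cdots d_n\,e_{n+1}$ if $r=1$.

## 3. Setting and statement

### 3.1. The representations

Let $p$ be odd. Let $\mathbf f,\mathbf g$ be primitive cuspidal $p$-distinguished Hida families, where $\mathbf f$ has trivial tame character. Let $N$ be the least common multiple of their tame levels, and let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $Np\infty$. Write $G_v\supset I_v$ for decomposition and inertia groups. The letter $\ell$ denotes a prime dividing $N$, a bar denotes reduction modulo the maximal ideal, and $\omega$ is the mod $p$ cyclotomic character.

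Put $A=\mathcal R_{\mathbf f}$ and $R=\mathcal R_{\mathbf f}\widehat\otimes\mathcal R_{\mathbf g}$, a flat $A$-algebra. As in [BS] we treat $R$ as local; otherwise argue on each local factor.

Let $V=T_{\mathbf f}^\dagger$ be the self-dual twist. It is free of rank 2 over $A$, has cyclotomic determinant, and has an ordinary filtration $0\to V^+\to V\to V^-\to0$. Put $V_R=V\otimes_AR$ and $U=T_{\mathbf g}\otimes_{\mathcal R_{\mathbf g}}R$. Splitting off the scalar endomorphisms gives
$$T:=V_R\otimes\operatorname{End}(U)=M\oplus V_R,\qquad M:=V_R\otimes\mathrm{ad}^0(U).$$

Choose a basis of $U$ whose first vector spans the ordinary line. The local conditions $\Delta_{\mathbf g}$ and $\mathrm{tr}^*\Delta_{\mathbf g}$ are given by
$$F_T=V_R\otimes\left\{\begin{pmatrix}a&b\\0&0\end{pmatrix}\right\},\qquad F_M=V_R\otimes\left\{\begin{pmatrix}c&b\\0&-c\end{pmatrix}\right\}.$$
Define
$$q:F_M\to V_R,\qquad v\otimes\begin{pmatrix}c&b\\0&-c\end{pmatrix}\mapsto cv.$$
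This map is $G_p$-equivariant, because conjugating one upper triangular matrix by another preserves its diagonal.

We assume the following, all of which are among the hypotheses of [BS, §6.1.1].

- **(Reg)** $A$ is regular.
- **(Irr)** $\overline V$ and $\overline U|_{G_{\mathbb Q(\mu_p)}}$ are absolutely irreducible.
- **(NA)** $a_p(\mathbf f)-1\in A^\times$.
- **(BI)** $\rho_{\mathbf f}(G_{\mathbb Q(\mu_{p^\infty})})$ contains a conjugate of $\mathrm{SL}_2(\mathbb Z_p)$.
- **(MC)** $\mathbf f$ has a crystalline specialisation of weight $\equiv2\pmod{p-1}$. Moreover, either $\bar\rho_{\mathbf f}$ ramifies at a prime exactly dividing $N$, or there is a real quadratic field as in [W, Theorem 4].

### 3.2. Selmer complexes

Let $X$ be a continuous representation of $G$, finite free over a complete Noetherian local ring with finite residue field of characteristic $p$. We use Tate's duality theorems and Euler characteristic formulas. We also use that $R\Gamma(G,X)$ is represented by finite free modules in degrees $0,1,2$ and commutes with derived base change. The term in degree $i$ can therefore be taken of rank $\dim H^i(G,\overline X)$. The same holds for representations of $G_v$. See [Ne, Chapters 4 and 5] and [FK, §1.6].

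For a $G_p$-stable direct summand $F\subset X$, let $C(X,F)$ be Nekovář's Selmer complex with local condition $F$ at $p$ and the unramified condition $R\Gamma(G_\ell/I_\ell,X^{I_\ell})$ at each $\ell$. By its definition and the Hochschild–Serre sequence [Ne, Chapters 6 and 7], there is an exact triangle
$$C(X,F)\to R\Gamma(G,X)\to R\Gamma(G_p,X/F)\oplus\bigoplus_\ell K_\ell(X)\to,\tag{5}$$
where
$$K_\ell(X)=[H^1(I_\ell,X)\xrightarrow{\mathrm{Fr}_\ell-1}H^1(I_\ell,X)]\quad\text{(degrees 1 and 2)},\qquad H^1(I_\ell,X)=X_{I_\ell}(-1).$$
For $F\subset F'$, the local component at $p$ gives an exact triangle
$$C(X,F)\to C(X,F')\to R\Gamma(G_p,F'/F)\to.\tag{6}$$

### 3.3. Cohomology at $p$

Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension. Put $\mathbb A=A[[\Gamma]]$, and let $\mathbb V=V\otimes_A\mathbb A$ be the cyclotomic deformation, with its filtration $\mathbb V^\pm$.

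Choose a Frobenius lift $\sigma\in G_p$ fixing $\mu_p$. It acts on $\overline V{}^\pm$ by $\bar a_p(\mathbf f)^{\mp1}$, which is not $1$ by (NA). So neither character is $1$ or $\omega$, and both have $H^0=H^2=0$. Hence, for $Y=V,V^\pm,\mathbb V^\pm$,
$$R\Gamma(G_p,Y)\simeq H^1(G_p,Y)[-1],\quad\text{with }H^1(G_p,Y)\text{ free of the same rank as }Y.\tag{7}$$

Fix isomorphisms $\mathrm{Exp}^*:H^1(G_p,V^-)\to A$ and $\mathrm{Log}:H^1(G_p,V^+)\to A$, for example the trivialisations used in [BS]. The ideals in (1) do not depend on these choices. Extend $\mathrm{Log}$ to $H^1(G_p,V)$ by any splitting, so that
$$(\mathrm{Exp}^*,\mathrm{Log}):H^1(G_p,V)\xrightarrow{\ \sim\ }A^2.\tag{8}$$
We extend both forms $R$-linearly. We apply them to global classes for $V$ by restricting to $G_p$, and to classes in $H^1(C(M,F_M))$ by applying $q$ to the local component.

### 3.4. The quoted input on $\mathbf f$

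Write $\vee$ for the Pontryagin dual. Put $W=\mathbb V^\vee(1)$ and $W^-=(\mathbb V^+)^\vee(1)$. Let $\mathfrak X$ be the dual of Greenberg's Selmer group
$$\ker\Big(H^1(G,W)\to H^1(I_p,W^-)\oplus\bigoplus_\ell H^1(I_\ell,W)\Big).$$
Let $L_p\in\mathbb A$ be the Mazur–Kitagawa $p$-adic $L$-function. Its image $L^\dagger\in A$ under the augmentation is its restriction to the central critical line.

- **(K1) Interpolation** [O3, Theorem 6.7]. At a Zariski-dense set of classical points $\kappa$, the value $L^\dagger(\kappa)$ is a multiple of the central $L$-value of $\mathbf f_\kappa$.
- **(K2) Reciprocity law** ([Ka], [O1], [O3, §6]). There are an injective Coleman map $\mathrm{Col}:H^1(G_p,\mathbb V^-)\to\mathbb A$ with pseudo-null cokernel, and a Beilinson–Kato class $\mathbf z\in H^1(G,\mathbb V)$, unramified outside $p$, with $\mathrm{Col}(\mathbf z)=L_p$.
- **(K3) Main conjecture** ([Ka], [SU], [W], with [O2] and [O3, Corollary 2.7] for the passage to the family). The module $\mathfrak X$ is torsion and $\operatorname{char}_{\mathbb A}\mathfrak X=(L_p)$.

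Hypotheses (BI) and (MC) are imposed in [BS] to supply the main conjecture, and we quote it on the same footing. (The Euler system bound of [O2] is stated over power series rings; see [OS] for normal rings.) We use (BI) and (MC) nowhere else, so our proof applies whenever (K1)–(K3) hold.

By definition, $\mathrm{BK}=\mathrm{BK}_{\mathbf f}^\dagger$ is the image of $\mathbf z$ in $H^1(G,V)$. By (7), the source of $\mathrm{Col}$ is free of rank one, so $\mathrm{Col}$ is an isomorphism. We take $\mathrm{Exp}^*$ to be its reduction to $A$. Then
$$\mathrm{Exp}^*(\mathrm{BK})=L^\dagger.\tag{9}$$

### 3.5. The theorem

Write $\delta(T)=\delta(C(T,F_T))$ and $\delta(M)=\delta(C(M,F_M))$. Step 1 below shows that these make sense, with excess 0 and 1 respectively, in each of two situations.

**(a)** Every $H^1(I_\ell,T)$ is free over $R$. The complexes then have presentations over $R$.

**(b)** $R$ is regular. The complexes then have presentations at every height-one prime, and we define $\delta$ over $R$ by (4). These modules are cyclic because $R$ is factorial. Linear forms on $H^1$ extend uniquely to its bidual.

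When both hold, the two definitions agree, since by (4) they agree at every height-one prime. Both are in force in [BS]: (a) is the standing assumption under which $\delta$ is defined in §5.1, and $R$ is treated as regular in §6. We need only one of them.

**Theorem.** *Assume the hypotheses of §3.1, and either (a) or (b). Let $x$ generate $\delta(M)$. Then*
$$\delta(T)=\big(\mathrm{Exp}^*(x)\,\mathrm{Log}(\mathrm{BK})-\mathrm{Log}(x)\,L^\dagger\big)R.\tag{10}$$
*If $\mathbf f$ has root number $-1$, then $\mathrm{res}_p\mathrm{BK}\in H^1(G_p,V^+)$ and (1) holds:*
$$\delta(T)=\mathrm{Exp}^*(\delta(M))\cdot\mathrm{Log}(\mathrm{BK}).$$

## 4. Proof

If the root number is $-1$, then $L^\dagger=0$ by (K1). The second assertion therefore follows from (9) and (10).

In case (a), let $\mathfrak p$ be the maximal ideal of $R$. In case (b), let $\mathfrak p$ be any height-one prime. It suffices to prove (10) over $S=R_{\mathfrak p}$, because a principal ideal of a regular ring is determined by its height-one localisations.

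Put $\mathfrak q=\mathfrak p\cap A$, and let $B$ be the localisation of $\mathbb A$ at the preimage of $\mathfrak q$ under the augmentation. We have local homomorphisms $B\to A_{\mathfrak q}\to S$.

### Step 1. The Selmer complexes have presentations

**Claim.** *Let $X$ be $T$, $M$ or $V_R$, and let $F$ be a $G_p$-stable direct summand. Then $C(X,F)_S$ has a presentation of excess $\operatorname{rank}F-\frac12\operatorname{rank}X$. The same holds for $X=\mathbb V$ over $B$.*

First, the localisation of $H^1(I_\ell,X)$ has projective dimension at most 1. For $T$, and hence for its summands, this is clear: either the module is free or $S$ is a discrete valuation ring. As coinvariants commute with base change, the property descends from $V_R$ to $V$ along the faithfully flat map $A_{\mathfrak q}\to S$. It then passes to $\mathbb V$ along the flat map $A_{\mathfrak q}\to B$. So the third term of (5), once localised, is represented by finite free modules in degrees $0,1,2$.

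Second, $H^0(G,\overline X)=0$. For $\overline V$ this follows from (Irr), so it remains to treat $\overline M$. A nonzero invariant of $\overline M$ gives an embedding $\overline V{}^*\hookrightarrow\mathrm{ad}^0\overline U$. Comparing determinants shows that the cokernel is $\omega$. By self-duality, $\mathrm{ad}^0\overline U$ then contains $\omega^{-1}$. This gives a non-scalar endomorphism of $\overline U$ commuting with $G_{\mathbb Q(\mu_p)}$, contrary to (Irr). So the second term of (5) is represented by finite free modules in degrees $1,2$.

It follows that the localised Selmer complex is represented by finite free modules in degrees $1,2,3$. By (5), its $H^3$ is a quotient of the localised cokernel of
$$H^2(G,X)\to\bigoplus_{v\mid Np}H^2(G_v,X).$$
By Poitou–Tate duality, this cokernel is dual to $H^0(G,X^\vee(1))$, which vanishes because $\overline X{}^*(1)\simeq\overline X$. The last differential is therefore surjective and splits off, leaving a presentation.

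Finally, $K_\ell(X)$ has Euler characteristic zero. Since $V$ is odd, each eigenspace of complex conjugation on $X$ has rank $\frac12\operatorname{rank}X$. Tate's formulas give the excess $\frac12\operatorname{rank}X-\operatorname{rank}(X/F)$, as claimed.

### Step 2. The block determinant

The identity
$$\begin{pmatrix}2c&b\\0&0\end{pmatrix}=\begin{pmatrix}c&b\\0&-c\end{pmatrix}+c\begin{pmatrix}1&0\\0&1\end{pmatrix}$$
says that $F_T\subset F_M\oplus V_R$ is the graph of $q$. Equivalently, $F_T$ is the kernel of the surjection $F_M\oplus V_R\to V_R$ given by $(m,v)\mapsto q(m)-v$. So (6), (7) and (8) give an exact triangle
$$C(T,F_T)\to C(M,F_M)\oplus C(V_R,V_R)\to R^2[-1]\to.$$

By Step 1, the two middle summands have presentations $\varphi$ and $\psi$ of excess 1 over $S$. By bordering, $C(T,F_T)_S$ is presented by the matrix in (3). There $(u_1,u_2)$ restricts to $(\mathrm{Exp}^*,\mathrm{Log})$ on $\ker\varphi$, and $(v_1,v_2)$ restricts to $-(\mathrm{Exp}^*,\mathrm{Log})$ on $\ker\psi$. Hence
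$$\delta(T)S=\big(\mathrm{Exp}^*(x_\varphi)\,\mathrm{Log}(x_\psi)-\mathrm{Log}(x_\varphi)\,\mathrm{Exp}^*(x_\psi)\big)S.\tag{11}$$

The vectors $x_\varphi$ and $x$ generate the same $S$-module, so they differ by a unit. In view of (9), it remains to show that $x_\psi$ and $\mathrm{BK}$ differ by a unit.

### Step 3. The Beilinson–Kato class is a cofactor vector

We first recall why $H^2(C(\mathbb V,\mathbb V^+))=\mathfrak X$. Since $H^2(G_p,\mathbb V^+)=0$, the definition of the Selmer complex gives an exact sequence
$$H^1(G_p,\mathbb V^+)\oplus\bigoplus_\ell H^1_{\rm ur}(G_\ell,\mathbb V)\to H^2_c(G,\mathbb V)\to H^2(C(\mathbb V,\mathbb V^+))\to0.$$
The compactly supported group $H^2_c(G,\mathbb V)$ is dual to $H^1(G,W)$. By local duality, the last term is thus dual to the group of classes that are unramified at each $\ell$ and vanish in $H^1(G_p,W^-)$. This is Greenberg's Selmer group: $\sigma-1$ acts on $W^-$ by a unit, so $H^1(G_p,W^-)$ injects into $H^1(I_p,W^-)$.

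By Step 1, $C(\mathbb V,\mathbb V)_B$ has a presentation $\Psi$ of excess 1. As $\mathbf z$ is unramified outside $p$, (5) lets us view it as an element of $\ker\Psi$. Bordering, applied to (6) for $\mathbb V^+\subset\mathbb V$, shows that $C(\mathbb V,\mathbb V^+)_B$ is presented by a square matrix
$$D=\begin{pmatrix}\Psi\\ \lambda\end{pmatrix},\qquad\lambda|_{\ker\Psi}=\mathrm{Col}.$$

The cokernel of $D$ is $\mathfrak X_B$. By (K3), $D$ is injective. By (K3) and (4) at the height-one primes of the regular ring $B$, we have $\det D=eL_p$ with $e\in B^\times$. Now (2) and (K2) give
$$\lambda(x_\Psi)=\det D=eL_p=\lambda(e\mathbf z).$$
Both $x_\Psi$ and $e\mathbf z$ are also killed by $\Psi$. Thus $D(x_\Psi-e\mathbf z)=0$, and so
$$x_\Psi=e\,\mathbf z.\tag{12}$$

Finally we specialise along $B\to S$. Galois cohomology commutes with derived base change. So do the unramified conditions here, because $\mathbb V^{I_\ell}=V^{I_\ell}[[\Gamma]]$ and $R$ is flat over $A$. Therefore
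$$C(\mathbb V,\mathbb V)_B\otimes_B^{\mathbf L}S\simeq C(V_R,V_R)_S,$$
and we may take $\psi$ to be the image of $\Psi$. Cofactors commute with ring homomorphisms, and $\mathbf z$ maps to $\mathrm{BK}$. So (12) shows that $x_\psi$ is a unit multiple of $\mathrm{BK}$. Substituting in (11) proves (10). ∎

## 5. Two remarks

**The other identities of [BS, Theorem 6.7].** The balanced local condition on $M$ is $F_{\rm bal}=q^{-1}(V_R^+)$, so $F_M/F_{\rm bal}\simeq V_R^-$. The condition $\Delta_+$ on $T$ is given by a submodule $F_+\supset F_T$ with $F_+/F_T\simeq V_R^+$. Bordering by one row and applying (2) gives
$$\mathrm{Exp}^*(\delta(M))=\delta(C(M,F_{\rm bal})),\qquad\mathrm{Log}\big(\delta(C(T,F_+))\big)=\delta(T).$$
In particular, for $R$ regular and root number $-1$, with no condition on Tamagawa factors,
$$\operatorname{char}H^2(C(T,F_T))=\operatorname{char}H^2(C(M,F_{\rm bal}))\cdot\mathrm{Log}(\mathrm{BK}).$$

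**The role of the main conjecture.** Formula (11) uses none of (K1)–(K3). The main conjecture serves only to identify $x_\psi$ with $\mathrm{BK}$. Some such input is unavoidable: if $R$ is regular and $\delta(T)\neq0$, then (1) and (11) together force these two classes to agree up to a unit.
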